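\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\DE}{D_E[0,\infty)}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness for martingale problems from viscosity comparison,
without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear operator $A$ acting on bounded continuous functions on a
Polish space. Costantini and Kurtz proved that the comparison principle for
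$\lambda u-Au=h$ gives uniqueness for the martingale problem, provided that
the domain of $A$ is dense, that solutions exist, and that they form compact
sets. We prove a uniqueness theorem with none of these assumptions. It
requires comparison for one value of $\lambda$, and only between semisolutions
with compact level sets. Under the positive maximum principle this follows
from the usual comparison principle. When the domain is separating, it is also
necessary for uniqueness.

We obtain the corresponding results for constrained martingale problems, and a
uniqueness theorem for solutions that are merely measurable. The examples
include diffusions in Hilbert space, for which the usual comparison principle
with cylindrical test functions always fails.
\end{abstract}

\section{Introduction}

A martingale problem characterizes a Markov process only when its solution is
unique. The classical analytic route to uniqueness is to solve the resolvent
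equation
\begin{equation}\label{res}
\lambda u-Au=h
\end{equation}
in the domain $\D(A)$ for sufficiently many $h$. For degenerate operators this
is often impossible, and one turns to viscosity solutions.

Costantini and Kurtz \cite{CK15} did so for an operator
$A\subset C_b(E)\times C_b(E)$ on a complete, separable metric space $E$.
Write $\Pi_\mu$ for the set of laws of cadlag solutions with initial
distribution $\mu$. Their main result, Theorem 3.7, assumes (their Condition
3.1) that
\begin{itemize}
\item[(H1)] $\D(A)$ is dense in $C_b(E)$ for uniform convergence on compact
sets;
\item[(H2)] $\Pi_\mu$ is nonempty for every $\mu$;
\item[(H3)] $\bigcup_{\mu\in\mathcal K}\Pi_\mu$ is compact for every compact
set $\mathcal K$ of initial distributions.
\end{itemize}
It asserts uniqueness if, for every $\lambda>0$, bounded viscosity
semisolutions of \eqref{res} satisfy the comparison principle for a separating
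class of functions $h$. Outside locally compact spaces two of these
requirements are serious. Assumption (H3) is an a priori estimate on all
solutions at once. Moreover, a bounded function can be a subsolution simply
because no test function touches it, so comparison can fail for reasons
unrelated to the process.

We address both points by using subsolutions whose superlevel sets are
compact, and supersolutions whose sublevel sets are compact. We call them
\emph{coercive}. Our main result, Theorem \ref{main}, says that comparison
between coercive semisolutions, for a single $\lambda$ and a separating class
of $h$, implies uniqueness. There is no other hypothesis. It follows that in
the theorem of \cite{CK15} one can delete (H1) and (H3), weaken (H2) to the
positive maximum principle, and use one $\lambda$ (Corollary \ref{bdd}). The
maximum principle cannot be deleted from that corollary. If $\D(A)$ is
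separating, the hypothesis of Theorem \ref{main} is necessary as well as
sufficient (Theorem \ref{equiv}), and the conclusion of Corollary \ref{bdd}
extends to all measurable solutions (Theorem \ref{meas}).

We then turn to boundary conditions. Theorem 5.11 of \cite{CK15} treats
boundary terms given by local times. It assumes a compact state space, a dense
domain, existence, compactness of the set of solutions and integrability of
the local times. In \cite{CK19} it is extended to more general boundary
controls, again on a compact space and under density and existence
assumptions. Theorem \ref{cmain} removes these assumptions in the more general
formulation and supplies a converse.

The proof in \cite{CK15} shows that the supremum of the discounted payoff over
all solutions is a subsolution, and (H3) is what makes this supremum upper
semicontinuous and attained. We work with one solution at a time. From its
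conditional payoff we subtract a small penalty, part of which is released
whenever the path moves. The upper envelope of the support of the pair (state,
penalized payoff) is automatically upper semicontinuous. The release of the
penalty takes the place of a uniform estimate on exit times from small balls,
and the tightness of a single law makes the envelope coercive.

Several other works are related. For diffusions in $\R^d$, Bayraktar and
S\^{\i}rbu \cite{BS12} connect comparison with weak solutions by a stochastic
Perron method. K\"uhn \cite{Kuh18} obtains semisolutions from martingale
problems for L\'evy-type operators. Constructing a process from a
semisolution, as our converse does, is the theme of suboptimality and
viability results such as \cite{Swi96,BJ02}. Recently Park, Criens and Park
\cite{PCP26} represented the greatest subsolution in this way for local
operators on convex domains of $\R^d$, under a Lyapunov condition. The link
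between cadlag paths and functions with compact level sets is familiar in the
potential theory of a given Markov process \cite{LR92,BCR24}. Here no Markov
property is available beforehand.

Section \ref{back} fixes the definitions. Section \ref{uniq} proves the main
theorem and Section \ref{conv} its converse. Section \ref{alt} concerns
measurable solutions and sequential semisolutions, and Section \ref{bdry}
boundary conditions. The examples are in Section \ref{exs}.

\section{Background}\label{back}

\subsection{Martingale problems}

The state space $(E,r)$ is a complete, separable metric space, and $\DE$ is
the Skorohod space of cadlag paths. We write $\|\cdot\|$ for the supremum
norm, $\mathcal P(E)$ for the Borel probability measures, and
$\mu f=\int f\,d\mu$. A subset of $C_b(E)$ is \emph{separating} if two
probability measures that agree on it are equal.

The operator $A\subset C_b(E)\times C_b(E)$ may be multivalued. We take it to
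be linear with $(1,0)\in A$. This costs nothing in the uniqueness theorems:
passing to the linear span of $A\cup\{(1,0)\}$ preserves the solutions of the
martingale problem and can only shrink the classes of semisolutions.

\begin{definition}
A measurable $E$-valued process $X$ is a \emph{solution of the martingale
problem} for $A$ if there is a filtration $\{\F_t\}$ to which $X$ is adapted
and for which
\[
f(X(t))-\int_0^tg(X(s))\,ds
\]
is a martingale whenever $(f,g)\in A$. \emph{Uniqueness} holds in a class of
solutions if two members with the same initial distribution have the same
finite-dimensional distributions. We write $\Pi_x$ for the set of laws of
solutions in $\DE$ with $X(0)=x$.
\end{definition}

For a measurable process, being a solution is equivalent to
\begin{equation}\label{fdd}
\EE\Big[\Big(f(X(t'))-f(X(t))-\int_t^{t'}g(X(s))\,ds\Big)H\Big]=0
\end{equation}
for all $(f,g)\in A$, $t\le t'$, and bounded Borel functions $H$ of finitely
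many $X(t_i)$ with $t_i\le t$; see \cite[Section 4.3]{EK86}. The next lemma is
the reason why one value of $\lambda$ suffices.

\begin{lemma}\label{onelam}
Fix $\lambda>0$. Suppose that any two solutions $X,X'$ in $\DE$ with the same
initial distribution satisfy
\begin{equation}\label{lap}
\EE\int_0^\infty e^{-\lambda t}h(X(t))\,dt
=\EE\int_0^\infty e^{-\lambda t}h(X'(t))\,dt
\end{equation}
for all $h$ in a separating class. Then uniqueness holds in $\DE$. If $\D(A)$
is separating, the same implication holds for the class of all measurable
solutions.
\end{lemma}

\begin{proof}
By \eqref{fdd}, both classes have the following properties.
\begin{itemize}
\item[(S1)] If $X$ is a solution and $T\ge0$ is a finite random time
independent of $X$, then $X(T+\cdot)$ is a solution.
\item[(S2)] If $X$ is a solution and $H\ge0$ is as in \eqref{fdd} with
$\EE H=1$, then $X(t+\cdot)$ is a solution under $H\,d\PP$.
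\end{itemize}
Let $T_1<T_2<\cdots$ be the jump times of an independent Poisson process of
rate $\lambda$. By \eqref{lap}, $X(T_1)$ and $X'(T_1)$ have the same law. By
(S1) and induction, so do $X(T_n)$ and $X'(T_n)$ for every $n$. Thus, for
$f\in C_b(E)$, the function $m(t)=\EE f(X(t))-\EE f(X'(t))$ satisfies
\[
\int_0^\infty t^ne^{-\lambda t}m(t)\,dt=0,\qquad n\ge0.
\]
Its Laplace transform is analytic on $(0,\infty)$ and vanishes to infinite
order at $\lambda$, so $m=0$ almost everywhere. Now $m$ is right continuous if
the paths are, and it is continuous if $f\in\D(A)$. In either case the
one-dimensional distributions agree.

We finish as in \cite[Theorem 4.4.2]{EK86}. If the joint laws at
$t_1<\dots<t_n$ agree, apply what was just proved to the processes given by
(S2), with $t=t_n$ and the same function $H$ for both. This shows that the
joint laws at $t_1,\dots,t_n,t_{n+1}$ agree for any $t_{n+1}>t_n$.
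\end{proof}

\subsection{Viscosity solutions}

For bounded functions the following is Definition 2.17 of \cite{CK15}.

\begin{definition}\label{visc}
Let $\lambda>0$ and $h\in C_b(E)$. An upper semicontinuous function
$u:E\to[-\infty,\infty)$, bounded above, is a \emph{subsolution} of
\eqref{res} if
\[
\lambda u(x_0)-g(x_0)\le h(x_0)
\]
whenever $(f,g)\in A$ and $u-f$ attains a finite global maximum at $x_0$. A
function $v$ is a \emph{supersolution} if $-v$ is a subsolution of the
equation with $-h$ in place of $h$.
\end{definition}

\begin{definition}
A function $u:E\to[-\infty,\infty)$ is \emph{coercive} if $\{u\ge c\}$ is
compact for every $c\in\R$. A supersolution $v$ is called coercive if $-v$ is.
The \emph{coercive comparison principle} holds for $(\lambda,h)$ if $u\le v$
for every coercive subsolution $u$ and coercive supersolution $v$. The
\emph{bounded comparison principle} is the same statement for bounded $u$ and
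$v$.
\end{definition}

The bounded principle is the one used in \cite{CK15}. A coercive $u$ is upper
semicontinuous and bounded above, and $u-f$ attains its supremum for every
$f\in C_b(E)$.

We say that $A$ satisfies the \emph{positive maximum principle} if
$g(x_0)\le0$ whenever $(f,g)\in A$ and $f(x_0)=\sup f$. This holds if every
$\Pi_x$ is nonempty: divide
$\EE\int_0^tg(X(s))\,ds=\EE f(X(t))-f(x_0)\le0$ by $t$ and let $t\to0$.

\begin{lemma}\label{trunc}
Suppose that $A$ satisfies the positive maximum principle. If $u$ is a
subsolution, then $\tilde u=u\vee(-\|h\|/\lambda)$ is a bounded subsolution.
Hence the bounded comparison principle implies $u\le v$ for all subsolutions
$u$ and supersolutions $v$, and in particular for coercive ones.
\end{lemma}

\begin{proof}
Let $\tilde u-f$ attain its maximum at $x_0$. If $\tilde u(x_0)=u(x_0)$, then
$u-f$ attains its maximum there too, and the required inequality follows.
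Otherwise $x_0$ minimizes $f$. Then $g(x_0)\ge0$, so
$\lambda\tilde u(x_0)-g(x_0)\le-\|h\|\le h(x_0)$. For the last assertion,
$u\le\tilde u\le v\wedge(\|h\|/\lambda)\le v$.
\end{proof}

\section{Coercive comparison and uniqueness for martingale
problems}\label{uniq}

The first lemma concerns an arbitrary cadlag process and does not involve $A$.
It allows a general clock $\eta$, which is needed in Section \ref{bdry}. In
the present section we use only $\eta(t)=t$.

\begin{lemma}\label{env}
Let $X$ have paths in $\DE$ and be adapted to a complete, right continuous
filtration $\{\F_t\}$. Let $\eta$ be continuous, nondecreasing and adapted,
with $\eta(0)=0$ and $\eta(\infty)=\infty$ almost surely. Fix
$\lambda,\eps>0$ and $h\in C_b(E)$, and put
\[
I(t)=\int_0^te^{-\lambda\eta(s)}h(X(s))\,d\eta(s).
\]
There are a coercive function $u$ and right continuous adapted real processes
$Z$ and $\Theta$, with $\Theta$ bounded and nonincreasing, that have the
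following properties.
\begin{itemize}
\item[a)] $e^{-\lambda\eta(t)}Z(t)+I(t)+\Theta(t)$ is a martingale, and
$\EE Z(0)\ge\EE I(\infty)-3\eps$.
\item[b)] Almost surely, $Z(t)\le u(X(t))$ for all $t$.
\item[c)] If $u(x_0)>-\infty$ and $\rho>0$, there is $c>0$ such that for every
sufficiently small $\theta>0$ one can find $t\ge0$ for which the event
\begin{equation}\label{G}
G=\{r(X(t),x_0)<\theta,\ Z(t)>u(x_0)-\theta\}
\end{equation}
has positive probability and, almost surely on $G$,
\[
\Theta(t)-\Theta(s)\ge c\quad\text{for all $s\ge t$ with
$r(X(s),x_0)\ge\rho$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The penalty.} For $k\ge1$ define stopping times by $\tau^k_0=0$ and
\[
\tau^k_{n+1}=\inf\{t\ge\tau^k_n:r(X(t),X(\tau^k_n))>1/k\}.
\]
They tend to infinity with $n$, because $X$ is cadlag. Put
$N_k(t)=\#\{n\ge1:\tau^k_n\le t\}$. If $N_k(s)=N_k(t)$, then
$r(X(s),X(t))\le2/k$. Define
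\begin{equation}\label{Theta}
\Theta(t)=\eps\sum_{k\ge1}2^{-k-N_k(t)}.
\end{equation}

Choose events $\Omega_j$, $j\ge1$, with $\PP(\Omega_j^c)\le2^{-j}$, such that
on $\Omega_j$
\begin{itemize}
\item[i)] each of the random variables $N_k(n)$, $k,n\ge1$, is bounded;
\item[ii)] for each $n$, the values $X(t)$, $t\le n$, lie in a fixed compact
set;
\item[iii)] $\eta(t)\to\infty$ uniformly as $t\to\infty$.
\end{itemize}
For i) we only have to bound countably many finite random variables. For ii)
use the tightness of the law of $X$ on the Polish space $\DE$, and for iii)
use Egorov's theorem. Taking finite unions, we may assume that the $\Omega_j$
increase. Then $J(\omega)=\min\{j:\omega\in\Omega_j\}$ satisfies $J\ge1$ and
$\EE J\le2$.

Let $M$ be a cadlag version of the martingale
$\EE[I(\infty)-\eps J\mid\F_t]$, and set
\[
Z(t)=e^{\lambda\eta(t)}\big(M(t)-I(t)-\Theta(t)\big).
\]
Since $0\le\Theta\le\eps$, assertion a) holds, and
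\begin{equation}\label{Zbound}
Z(t)\le\|h\|/\lambda-\eps e^{\lambda\eta(t)}\EE[J\mid\F_t]
\quad\text{a.s.}
\end{equation}

\emph{Level sets.} We claim that for each $L>0$ there are a compact set $K_L$
and integers $n_{k,L}$ such that, for every $t\ge0$ and $k\ge1$,
\begin{equation}\label{level}
X(t)\in K_L\quad\text{and}\quad N_k(t)\le n_{k,L}
\qquad\text{a.s. on }\{Z(t)\ge-L\}.
\end{equation}
Take an integer $j\ge(\|h\|/\lambda+L)/\eps$. On $\{Z(t)\ge-L\}$, inequality
\eqref{Zbound} gives $e^{\lambda\eta(t)}\le j$ and $\EE[J\mid\F_t]\le j$, and
therefore $\PP(\Omega_{2j}\mid\F_t)\ge1/2$. So an $\F_t$-measurable subset of
$\{Z(t)\ge-L\}$ is null as soon as its intersection with $\Omega_{2j}$ is
null. By iii) there is an integer $T$ with $e^{\lambda\eta(T)}>j$ on
$\Omega_{2j}$. Hence $\{Z(t)\ge-L\}$ is null for $t\ge T$. For $t<T$, the same
observation gives \eqref{level} with the bounds and the compact set that i)
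and ii) provide on $\Omega_{2j}$ for $n=T$.

\emph{The envelope.} Let $\Gamma\subset E\times\R$ be the closure of the
union, over $t\ge0$, of the supports of the laws of $(X(t),Z(t))$. Define
\begin{equation}\label{udef}
u(x)=\sup\{z:(x,z)\in\Gamma\},\qquad\sup\emptyset=-\infty.
\end{equation}
Every $(x,z)\in\Gamma$ has $z\le\|h\|/\lambda$, and by \eqref{level} it has
$x\in K_L$ if $z>-L$. Thus $\Gamma\cap(E\times[a,\infty))$ is compact for each
real $a$. Its projection on $E$ is $\{u\ge a\}$, so $u$ is coercive. Also
$(x,u(x))\in\Gamma$ whenever $u(x)$ is finite. Almost surely
$(X(t),Z(t))\in\Gamma$ for all rational $t$, and then for all $t$ by right
continuity. This proves b).

For c), fix $L>|u(x_0)|+1$ and $k>4/\rho$, and let $\theta\le1\wedge(\rho/2)$.
Since $(x_0,u(x_0))\in\Gamma$, the event \eqref{G} has positive probability
for some $t$. On $G$, if $s\ge t$ and $r(X(s),x_0)\ge\rho$, then
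$r(X(s),X(t))>2/k$, so $N_k(s)>N_k(t)$. By \eqref{level}, c) holds with
$c=\eps2^{-k-n_{k,L}-1}$, which does not depend on $\theta$.
\end{proof}

\begin{lemma}\label{sub}
Let $X$ be a solution in $\DE$ with initial distribution $\mu$. For all
$\lambda,\eps>0$ and $h\in C_b(E)$ there is a coercive subsolution $u$ of
\eqref{res} such that
\[
\mu u\ge\EE\int_0^\infty e^{-\lambda t}h(X(t))\,dt-3\eps.
\]
\end{lemma}

\begin{proof}
The martingales involved are cadlag, so we may pass to the usual augmentation
of the filtration. Apply Lemma \ref{env} with $\eta(t)=t$. Parts a) and b)
give the inequality for $\mu u$.

Let $(f,g)\in A$, and let $u-f$ attain a finite maximum at $x_0$. Adding a
constant to $f$, we may assume that $u\le f$ and $u(x_0)=f(x_0)$. Put
$\phi=h-\lambda f+g$. We must show that $\phi(x_0)\ge0$. If not, there are
$\beta,\rho>0$ such that $\phi(x)\le-\beta$ for $r(x,x_0)\le\rho$. Take $c$,
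$\theta$, $t$ and $G$ from Lemma \ref{env}c), and let
\begin{equation}\label{tau}
\tau=(t+1)\wedge\inf\{s\ge t:r(X(s),x_0)>\rho\}.
\end{equation}
By Lemma \ref{env}a) and integration by parts,
\begin{equation}\label{mart}
e^{-\lambda s}\big(Z(s)-f(X(s))\big)+\Theta(s)
+\int_0^se^{-\lambda s'}\phi(X(s'))\,ds'
\end{equation}
is a martingale. By Lemma \ref{env}b), $Z(\tau)\le f(X(\tau))$. Optional
sampling between $t$ and $\tau$, followed by multiplication by
$e^{\lambda t}\ge1$, gives
\begin{equation}\label{key}
Z(t)-f(X(t))\le
-\EE\big[\beta e^{-\lambda}(\tau-t)+\Theta(t)-\Theta(\tau)\,\big|\,\F_t\big].
\end{equation}
Either $\tau=t+1$ or, by right continuity, $r(X(\tau),x_0)\ge\rho$. So on $G$
the right side of \eqref{key} is at most $-\min(\beta e^{-\lambda},c)$. On the
same event the left side is at least
\[
-\theta-\sup\{|f(x)-f(x_0)|:r(x,x_0)<\theta\}.
\]
Since $\PP(G)>0$, this is a contradiction for small $\theta$.
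\end{proof}

\begin{theorem}\label{main}
Suppose that, for some $\lambda>0$, the coercive comparison principle holds
for all $h$ in a separating class. Then the martingale problem for $A$ has at
most one solution law on $\DE$ for each initial distribution.
\end{theorem}

\begin{proof}
Let $X$ and $X'$ be solutions with initial distribution $\mu$, and let $h$
belong to the class. Apply Lemma \ref{sub} to $(X,h)$ and to $(X',-h)$. We
obtain a coercive subsolution $u$ and a coercive supersolution $v$. By
comparison,
\[
\EE\int_0^\infty e^{-\lambda t}h(X(t))\,dt-3\eps\le\mu u\le\mu v\le
\EE\int_0^\infty e^{-\lambda t}h(X'(t))\,dt+3\eps.
\]
Letting $\eps\to0$ and exchanging $X$ and $X'$ gives \eqref{lap}. Now apply
Lemma \ref{onelam}.
\end{proof}

Together with Lemma \ref{trunc} this gives the following extension of
\cite[Theorem 3.7]{CK15}.

\begin{corollary}\label{bdd}
Suppose that $A$ satisfies the positive maximum principle, as it does under
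{\rm(H2)}. If, for some $\lambda>0$, the bounded comparison principle holds
for all $h$ in a separating class, then uniqueness holds in $\DE$.
\end{corollary}

\section{Necessity of the coercive comparison principle}\label{conv}

We now construct a solution from a coercive subsolution. The approximation by
resolvent kernels comes from the classical existence proof in
\cite[Section 4.5]{EK86}. We choose the kernels so that they respect the
subsolution, and coercivity then provides the compactness.

\begin{lemma}\label{minimax}
Let $S$ be a Polish space, $w$ a coercive function on $S$, $\mathcal L$ a
linear subspace of $C_b(S)$, and $c\in\R$. Suppose that $\sup(w+\ell)\ge c$
for every $\ell\in\mathcal L$. Then the set of $\nu\in\mathcal P(S)$ such that
$\nu w\ge c$ and $\nu\ell=0$ for all $\ell\in\mathcal L$ is nonempty and
compact.
\end{lemma}

\begin{proof}
The sets $C_{\ell,\theta}=\{\nu:\nu(w+\ell)\ge c-\theta\}$, $\theta>0$, are
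closed by upper semicontinuity and tight by Markov's inequality. Hence they
are compact. Suppose that
$C_{\ell_1,\theta}\cap\dots\cap C_{\ell_m,\theta}$ is empty. Then the convex
hull of the vectors $((w+\ell_i)(y))_{i\le m}$, with $w(y)>-\infty$, misses
$(c-\theta,\infty)^m$. Separating these two convex sets gives a probability
vector $p$ with $w+\sum_ip_i\ell_i\le c-\theta$, contrary to the assumption.

So the intersection of all the $C_{\ell,\theta}$ is nonempty and compact.
Replacing $\ell$ by its real multiples shows that this intersection is the set
in the statement.
\end{proof}

\begin{lemma}\label{real}
Suppose that $\D(A)$ is separating. If $u$ is a coercive subsolution of
\eqref{res} and $u(x)>-\infty$, there is $P\in\Pi_x$ such that
\[
u(x)\le\EE^P\int_0^\infty e^{-\lambda t}h(X(t))\,dt.
\]
\end{lemma}

\begin{proof}
Replacing $(u,h)$ by $(u-a,h-\lambda a)$ for a large constant $a$, we may
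assume that $u\le0$ and $h\le0$. Let $0<\delta<1/\lambda$, and put
$q=1-\lambda\delta$ and $w=qu+\delta h$.

Suppose that $u(y)>-\infty$. If $(f,g)\in A$ and $x_0$ maximizes $u-f$, then
\[
(w-f+\delta g)(x_0)=(u-f)(x_0)+\delta(h-\lambda u+g)(x_0)\ge u(y)-f(y).
\]
Apply Lemma \ref{minimax} with $c=u(y)$ and
$\mathcal L=\{f(y)-f+\delta g:(f,g)\in A\}$. It yields
$\nu\in\mathcal P(E)$ such that
\begin{equation}\label{step}
\nu(qu+\delta h)\ge u(y),\qquad
\nu(f-\delta g)=f(y)\quad\text{for all }(f,g)\in A.
\end{equation}
Such a $\nu$ is concentrated on $\{u>-\infty\}$. The equalities in
\eqref{step} define a closed set of pairs $(y,\nu)$, so the pairs satisfying
\eqref{step} and $u(y)>-\infty$ form a Borel set with compact sections. A set
of this kind has a Borel selection \cite[Theorem 18.18]{Kec95}.

Let $(\xi_n)$ be the Markov chain with the selected kernel and $\xi_0=x$. By
\eqref{step},
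\begin{equation}\label{chain}
f(\xi_n)-\delta\sum_{i=1}^ng(\xi_i)\qquad\text{and}\qquad
q^nu(\xi_n)+\delta\sum_{i=1}^nq^{i-1}h(\xi_i)
\end{equation}
are a martingale and a submartingale, respectively. In particular
$-q^nu(\xi_n)$ is a nonnegative supermartingale. For
$X_\delta(t)=\xi_{\lfloor t/\delta\rfloor}$, the maximal inequality gives
\begin{equation}\label{cc}
\PP\{u(X_\delta(t))<-L\text{ for some }t\le T\}
\le\frac{|u(x)|}{Lq^{T/\delta}}.
\end{equation}
Since $u$ is coercive and $q^{T/\delta}\to e^{-\lambda T}$, compact
containment holds along any sequence $\delta_n\to0$. Write
$X_n=X_{\delta_n}$.

Given compact containment, Aldous's criterion
(\cite[Theorem 16.11]{Kal02} with \cite[Corollary 3.7.4]{EK86}) states that
$(X_n)$ is tight in $\DE$ if
\begin{equation}\label{aldous}
r(X_n(\tau_n),X_n(\tau_n+s_n))\to0\quad\text{in probability}
\end{equation}
for all uniformly bounded stopping times $\tau_n$ and positive constants
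$s_n\to0$. The pairs of random variables in \eqref{aldous} are tight by
\eqref{cc}. Let $(W,W')$ be a limit in law along a subsequence. By
\eqref{chain}, $f(X_\delta(t))-\int_0^tg(X_\delta(s))\,ds$ is within
$2\delta\|g\|$ of a martingale. Optional sampling therefore gives
\[
\EE[\psi(W)f(W')]=\EE[\psi(W)f(W)],\qquad
0\le\psi\in C_b(E),\quad f\in\D(A).
\]
For fixed $\psi$, the two sides integrate $f$ against measures of equal mass.
As $\D(A)$ is separating, the identity extends to all $f\in C_b(E)$. Thus
$(W,W')$ has the law of $(W,W)$, which proves \eqref{aldous}.

Let $P$ be a limit point of the laws of $X_n$. Identity \eqref{fdd} passes to
the limit for continuous $H$ and for times that are not fixed discontinuities
of $P$. It then holds in general, by right continuity and a monotone class
argument. So $P\in\Pi_x$. Finally, \eqref{chain} and $u\le0$ give
$u(x)\le\EE[\delta\sum_{i\ge1}q^{i-1}h(\xi_i)]$. As $\delta\to0$, the
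expression in brackets differs by a uniformly vanishing amount from
$\int_0^\infty e^{-\lambda t}h(X_\delta(t))\,dt$, which is a bounded
continuous functional on $\DE$. This proves the inequality.
\end{proof}

\begin{theorem}\label{equiv}
If $\D(A)$ is separating, the following are equivalent.
\begin{itemize}
\item[a)] Uniqueness holds in $\DE$.
\item[b)] Each $\Pi_x$ has at most one element.
\item[c)] The coercive comparison principle holds for all $\lambda>0$ and
$h\in C_b(E)$.
\item[d)] It holds for one $\lambda>0$ and all $h$ in a separating class.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly a) implies b) and c) implies d). By Theorem \ref{main}, d) implies a).
Assume b), and let $u$ and $v$ be a coercive subsolution and supersolution.
There is nothing to prove at a point where either is infinite. If both are
finite at $x$, Lemma \ref{real}, applied to $u$ and to $-v$, gives
$P,P'\in\Pi_x$ with
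\[
u(x)\le\EE^P\int_0^\infty e^{-\lambda t}h(X(t))\,dt,\qquad
\EE^{P'}\int_0^\infty e^{-\lambda t}h(X(t))\,dt\le v(x).
\]
Since $P=P'$, c) follows.
\end{proof}

\section{Alternative notions of solution}\label{alt}

\subsection{Measurable solutions}

Without compact containment a solution need not have a cadlag modification.
The envelope construction still applies, although it no longer gives a
coercive function.

\begin{lemma}\label{msub}
Suppose that $\D(A)$ separates points, and let $X$ be a measurable solution
with initial distribution $\mu$. For all $\lambda,\eps>0$ and $h\in C_b(E)$
there is a subsolution $u$ with
$\mu u\ge\EE\int_0^\infty e^{-\lambda t}h(X(t))\,dt-4\eps$.
\end{lemma}

\begin{proof}
The complement of the diagonal in $E\times E$ is Lindel\"of, so some sequence
$f_i\in\D(A)$ separates points. Put
$d_k(x,y)=\max_{i\le k}|f_i(x)-f_i(y)|$.

Each $f_i(X)$ is a square integrable martingale plus a Lipschitz process.
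Hence, almost surely, it has one-sided limits along the rationals at every
time. It is also continuous in $L^2$ outside a countable set of times, because
the second moment of the martingale is monotone. By Fubini's theorem, almost
surely,
\begin{equation}\label{ae}
f_i(X(s))=\lim_{s'\downarrow s,\ s'\in\mathbb Q}f_i(X(s'))
\quad\text{for all $i$ and almost every $s$.}
\end{equation}

For rational $t$, let $N_k(t)$ be the supremum of the $n$ for which there are
rationals $0\le s_1<t_1\le\dots\le s_n<t_n\le t$ with
$d_k(X(s_i),X(t_i))>1/k$ for every $i$. It is $\F_t$-measurable, and it is
finite almost surely because the one-sided limits exist. Define $\Theta$ by
\eqref{Theta}, and define $J$ as in Lemma \ref{env}, using only requirement
i).

Choose increasing compact sets $K_j$ with
$\int_0^\infty e^{-\lambda t}\PP\{X(t)\notin K_j\}\,dt\le2^{-j}$. The function
$V=\sum_{j\ge1}{\bf1}_{K_j^c}$ has compact sublevel sets, and
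$\EE\int_0^\infty e^{-\lambda t}V(X(t))\,dt\le1$. For rational $t$ set
\[
Z(t)=e^{\lambda t}\Big(\EE\Big[\int_t^\infty
e^{-\lambda s}(h-\eps V)(X(s))\,ds-\eps J\,\Big|\,\F_t\Big]-\Theta(t)\Big).
\]
Define $\Gamma$ and $u$ as in \eqref{udef}, using rational times. Inequality
\eqref{Zbound} holds with $\eta(t)=t$, and the bound on $N_k(t)$ in
\eqref{level} follows as before. Since $\Gamma$ is closed and its second
coordinate is bounded above, $u$ is upper semicontinuous and bounded above,
and $(x,u(x))\in\Gamma$ when $u(x)$ is finite. For rational $t$ we have
$Z(t)\le u(X(t))$ almost surely. Taking $t=0$ gives the bound on $\mu u$.

Suppose that $(f,g)\in A$, $u\le f$ and $u(x_0)=f(x_0)$, but that
$\phi=h-\lambda f+g$ has $\phi(x_0)=-2\beta<0$. Then, for some $k$,
\begin{equation}\label{weak}
(\phi-\eps V)(y)\le-\beta\quad\text{whenever }d_k(y,x_0)\le2/k.
\end{equation}
Indeed, points $y_k$ violating \eqref{weak} would lie in a sublevel set of
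$V$. They would converge to $x_0$, because the $f_i$ separate points, and this
would give $\phi(x_0)\ge-\beta$.

Fix such a $k$ and $L>|u(x_0)|+1$. Put $c=\eps2^{-k-n_{k,L}-1}$, and choose a
rational $\delta\in(0,1]$ with $\delta\|\phi\|\le c/2$. For small $\theta$
there is a rational $t$ such that the event $G$ in \eqref{G} has positive
probability and $d_k(X(t),x_0)\le1/k$ on $G$. The martingale property and
$Z(t+\delta)\le f(X(t+\delta))$ give
\[
Z(t)-f(X(t))\le\EE\Big[\int_t^{t+\delta}
e^{-\lambda(s-t)}(\phi-\eps V)(X(s))\,ds
-\big(\Theta(t)-\Theta(t+\delta)\big)\,\Big|\,\F_t\Big].
\]
Consider the expression inside the expectation on $G$. If
$N_k(t+\delta)>N_k(t)$, it is at most $\delta\|\phi\|-c\le-c/2$. Otherwise
$d_k(X(s),x_0)\le2/k$ for all rational $s\in[t,t+\delta]$, and by \eqref{ae}
for almost every $s$ in this interval. Then \eqref{weak} bounds the expression
by $-\beta\delta e^{-\lambda}$. Neither bound depends on $\theta$, and we
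reach the same contradiction as in Lemma \ref{sub}.
\end{proof}

\begin{theorem}\label{meas}
If $\D(A)$ is separating, the assumptions of Corollary \ref{bdd} imply
uniqueness among all measurable solutions.
\end{theorem}

\begin{proof}
By Lemma \ref{trunc}, comparison applies to the semisolutions given by Lemma
\ref{msub}. Thus \eqref{lap} follows as in Theorem \ref{main}, and the second
part of Lemma \ref{onelam} applies.
\end{proof}

\subsection{Sequential semisolutions}

Following \cite{FK06} and \cite[Definition 4.5]{CK15}, call a bounded upper
semicontinuous $u$ a \emph{sequential subsolution} if
\begin{equation}\label{seq}
\limsup_n(\lambda u-g-h)(y_n)\le0
\end{equation}
whenever $(f,g)\in A$ and $(u-f)(y_n)\to\sup(u-f)$. Sequential supersolutions
are defined by changing signs. For this notion, Lemma 4.7 of \cite{CK15} adds
to (H1)--(H3) uniform continuity of the data and a uniform lower bound on mean
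exit times. We need only the conclusion of that lemma for $h=0$.

\begin{theorem}
Suppose that $0$ is a sequential subsolution of $\lambda u-Au=0$. If, for some
$\lambda>0$, comparison holds between sequential semisolutions for all $h$ in
a separating class, then uniqueness holds in $\DE$.
\end{theorem}

\begin{proof}
Let $u$ be a coercive subsolution, and put $c=-\|h\|/\lambda$. By Theorem
\ref{main} it suffices to show that $\tilde u=u\vee c$ is a sequential
subsolution. Let $(y_n)$ be a maximizing sequence for $\tilde u-f$. After
passing to subsequences, there are two cases.

In the first, the $y_n$ lie in the compact set $\{u\ge c\}$ and converge to a
point $x_0$ of it. Then $x_0$ maximizes $u-f$ and $\tilde u(y_n)\to u(x_0)$,
which gives \eqref{seq}. In the second, $\tilde u(y_n)=c$ for all $n$. Then
$f(y_n)\to\inf f$, so $\liminf g(y_n)\ge0$ by assumption, and \eqref{seq}
holds again.
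\end{proof}

We do not treat the stopped semisolutions of \cite[Definition 4.1]{CK15}.

\section{Constrained martingale problems}\label{bdry}

We use the controlled formulation of \cite{CK19}, but do not assume that $E$
is compact. Let $F\subset E$ be closed, let $U$ be a compact metric space, and
let $\Xi\subset E\times U$ be closed. Let $\D\subset C_b(E)$ be a linear space
containing the constants, and let $A:\D\to C_b(E)$ and $B:\D\to C_b(\Xi)$ be
linear maps that vanish on constants.

\begin{definition}
A \emph{controlled solution} is an adapted triple $(Y,\eta,\Lambda)$, where
$Y$ has paths in $\DE$, $\eta$ is nonnegative and nondecreasing, and $\Lambda$
is a random measure on $[0,\infty)\times U$, such that
\begin{itemize}
\item[a)] $\eta(t)+\Lambda([0,t]\times U)=t$ for all $t$;
\item[b)] $Y(s)\in F$ for $d\eta$-almost every $s$, and $(Y(s),a)\in\Xi$ for
$\Lambda$-almost every $(s,a)$;
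\item[c)] for each $f\in\D$, the following process is a martingale:
\[
f(Y(t))-\int_0^tAf(Y(s))\,d\eta(s)
-\int_{[0,t]\times U}Bf(Y(s),a)\,\Lambda(ds\times da).
\]
\end{itemize}
If $\eta(\infty)=\infty$ almost surely, put $\zeta(t)=\inf\{s:\eta(s)>t\}$.
The process $X=Y\circ\zeta$ is then called a \emph{natural solution} of the
constrained martingale problem.
\end{definition}

\begin{definition}\label{cvisc}
An upper semicontinuous $u:E\to[-\infty,\infty)$, bounded above, is a
\emph{subsolution of the boundary problem} if, whenever $f\in\D$ and $u-f$
attains a finite global maximum at $x_0$, at least one of the following holds:
\begin{itemize}
\item[i)] $x_0\in F$ and $\lambda u(x_0)-Af(x_0)\le h(x_0)$;
\item[ii)] $Bf(x_0,a)\ge0$ for some $a$ with $(x_0,a)\in\Xi$.
\end{itemize}
Supersolutions and the two comparison principles are defined from this as in
Section \ref{back}.
\end{definition}

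\begin{remark}\label{loc}
Section 5 of \cite{CK15} has a domain $E_0$, boundary pieces $E_1,\dots,E_m$
and boundary operators $B_1,\dots,B_m$. Take $E=F=\bar E_0$,
$U=\{1,\dots,m\}$, $\Xi=\bigcup_k\bar E_k\times\{k\}$ and $Bf(x,k)=B_kf(x)$.
For bounded functions, Definition \ref{cvisc} is then Definition 2.20 of that
paper. A solution $X$ in the sense of its Definition 5.1, with continuous
local times $\gamma_k$, is natural. To see this, let $\eta$ be the inverse of
$t\mapsto t+\sum_k\gamma_k(t)$, and set $Y=X\circ\eta$ and
$\Lambda([0,t]\times\{k\})=\gamma_k(\eta(t))$. No integrability of the
$\gamma_k$ is needed. Thus parts a) and b) below contain
\cite[Theorem 5.11]{CK15}.
\end{remark}

\begin{theorem}\label{cmain}
\mbox{}
\begin{itemize}
\item[a)] Suppose that, for some $\lambda>0$, the coercive comparison
principle holds for the boundary problem for all $h$ in a separating class.
Then the law of a natural solution $X$ is determined by the law of $Y(0)$. It
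is also determined by the law of $X(0)$.
\item[b)] If a controlled solution starts from every point of $E$, the bounded
comparison principle implies the coercive one.
\item[c)] Suppose that $\D$ is separating and that every controlled solution
has $\eta(\infty)=\infty$ almost surely. If the law of $X$ is determined by
the law of $Y(0)$, the coercive comparison principle holds for all $\lambda>0$
and $h\in C_b(E)$.
\end{itemize}
\end{theorem}

\begin{proof}
a) Take the usual augmentation of the filtration, and apply Lemma \ref{env} to
$(Y,\eta)$. A change of variables gives
$I(\infty)=\int_0^\infty e^{-\lambda t}h(X(t))\,dt$. We check that the
resulting $u$ is a subsolution.

Suppose that $u\le f$ and $u(x_0)=f(x_0)$, and that both i) and ii) fail. Put
$\phi=h-\lambda f+Af$. Since $F$ and $\Xi$ are closed and $U$ is compact,
there are $\beta,\rho>0$ such that, for $r(x,x_0)\le\rho$,
\begin{equation}\label{neg}
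\phi(x)\le-\beta\ \text{ if }x\in F,\qquad
Bf(x,a)\le-\beta\ \text{ if }(x,a)\in\Xi.
\end{equation}
In place of \eqref{mart} we have the martingale
\[
e^{-\lambda\eta(s)}\big(Z(s)-f(Y(s))\big)+\Theta(s)
+\int_0^se^{-\lambda\eta}\phi(Y)\,d\eta
+\int_{[0,s]\times U}e^{-\lambda\eta}Bf(Y,a)\,d\Lambda.
\]
Define $\tau$ by \eqref{tau} with $Y$ in place of $X$. On $[t,\tau]$ the
measures $d\eta$ and $\Lambda$ have combined mass $\tau-t$, and $\eta$
increases by at most $1$. Optional sampling and multiplication by
$e^{\lambda\eta(t)}$ therefore give \eqref{key} for $Y$, and the contradiction
follows as in Lemma \ref{sub}.

As in Theorem \ref{main}, we obtain \eqref{lap} whenever $Y(0)$ and $Y'(0)$
have the same law. Now let $T$ be a constant, or an independent random time
that has been adjoined to $\F_0$. Shift $Y$, and the increments of $\eta$ and
$\Lambda$, by the finite stopping time $\zeta(T)$. The martingale increments
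over an interval of length $s$ are bounded by a constant times $1+s$. So by
optional sampling the shifted triple is a controlled solution, and it remains
one under a bounded $\F_{\zeta(T)}$-measurable change of density. It starts
from $X(T)$, and its natural solution is $X(T+\cdot)$. These are the
properties (S1) and (S2), and the proof of Lemma \ref{onelam} gives the first
assertion. The shift with $T=0$ gives the second.

b) By the proof of Lemma \ref{trunc}, it is enough to show that the constant
$-\|h\|/\lambda$ is a subsolution. If it is not, some $f\in\D$ has a global
minimum at a point $x_0$ near which \eqref{neg} holds with $Af$ in place of
$\phi$. Take a controlled solution from $x_0$, and define $\tau$ as above with
$t=0$. Then $\EE f(Y(\tau))\le f(x_0)-\beta\EE\tau<f(x_0)$, which is
impossible.

c) As in Theorem \ref{equiv}, it suffices to prove the analog of Lemma
\ref{real}. Let $u$ be a coercive subsolution with $u(x)>-\infty$, and again
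normalize so that $u\le0$ and $h\le0$. Adjoin an isolated point $*$ to $U$ to
form $U_*$, and put $S=(F\times\{*\})\cup\Xi$ and $\kappa={\bf1}_{\{*\}}$.
Define $Cf$ on $S$ by $Cf(y,*)=Af(y)$ and $Cf=Bf$ on $\Xi$. The function
\[
w(y,a)=(1-\lambda\delta\kappa(a))u(y)+\delta\kappa(a)h(y)
\]
is coercive on $S$, and Definition \ref{cvisc} gives
$\sup_S(w-f+\delta Cf)\ge\sup_E(u-f)$.

Lemma \ref{minimax} and a Borel selection now give a chain with $\xi_0=x$ and
$(\xi_i,a_i)\in S$ for $i\ge1$, such that
\[
f(\xi_n)-\delta\sum_{i=1}^nCf(\xi_i,a_i)\qquad\text{and}\qquad
Q_nu(\xi_n)+\delta\sum_{i=1}^nQ_{i-1}\kappa(a_i)h(\xi_i)
\]
are a martingale and a submartingale. Here
$Q_n=\prod_{i=1}^n(1-\lambda\delta\kappa(a_i))\ge(1-\lambda\delta)^n$. The
proofs of \eqref{cc} and \eqref{aldous} apply unchanged to
$Y_\delta(t)=\xi_{\lfloor t/\delta\rfloor}$.

Set $a_0=*$, and let $\Lambda_\delta$ be the image of Lebesgue measure under
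$s\mapsto(s,a_{\lfloor s/\delta\rfloor})$. The measures on
$[0,\infty)\times U_*$ whose first marginal is Lebesgue measure form a compact
metrizable space in the vague topology. So $(Y_\delta,\Lambda_\delta)$ has a
limit in law $(Y,\Lambda_*)$ along a sequence $\delta\to0$. Put
$\eta(t)=\Lambda_*([0,t]\times\{*\})$, and let $\Lambda$ be the restriction of
$\Lambda_*$ to $[0,\infty)\times U$.

For $\psi\in C_b(E\times U_*)$, the integral
$\int_{[0,t]\times U_*}\psi(Y(s),a)\,d\Lambda_*$ is a continuous function of
$(Y,\Lambda_*)$. This is because Skorohod convergence implies convergence for
almost every $s$, $U_*$ is compact, and the first marginal is fixed. Taking
for $\psi$ the truncated distance to $S$, and then bounded continuous
extensions of the $Cf$, shows that $(Y,\eta,\Lambda)$ is a controlled solution
with $Y(0)=x$. Vague convergence also implies locally uniform convergence of
the clocks. Hence the submartingale inequality and $u\le0$ give
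\[
u(x)\le\EE\int_0^te^{-\lambda\eta(s)}h(Y(s))\,d\eta(s),\qquad t\ge0.
\]
Letting $t\to\infty$ yields
$u(x)\le\EE\int_0^\infty e^{-\lambda t}h(X(t))\,dt$.
\end{proof}

\section{Examples}\label{exs}

The first example shows how much weaker coercive comparison can be than
bounded comparison, and that it can be checked directly. The others concern
the assumptions that remain in our results.

\subsection{Diffusions in a Hilbert space}

Let $E$ be a separable Hilbert space of infinite dimension, and let
$\pi_N:E\to\R^N$ give the first $N$ coordinates in an orthonormal basis. Let
$b:E\to E$ be bounded and continuous, and let $\sigma$ be a bounded continuous
map from $E$ to the Hilbert--Schmidt operators on $E$. On the functions
$f=\varphi\circ\pi_N$, with $N\ge1$ and $\varphi\in C_b^2(\R^N)$, define
\[
Af=\tfrac12\operatorname{tr}(\sigma\sigma^*D^2f)+\langle b,\nabla f\rangle.
\]

The bounded comparison principle fails for every $b$, $\sigma$, $\lambda$ and
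$h$. Indeed, if $w(x)=|x|^2/(1+|x|^2)$, then $w-f$ never attains its supremum,
since $w$ can be increased without changing $\pi_Nx$. So $w$ is a subsolution
and $-w$ is a supersolution. Theorem 3.7 of \cite{CK15} therefore applies to
none of these operators. Theorem \ref{equiv} applies to all of them, since the
domain is separating.

As a benchmark, suppose that for each compact $K$ there is $C_K$ with
\[
\langle b(x)-b(y),x-y\rangle\le C_K|x-y|^2,\qquad
\|\sigma(x)-\sigma(y)\|_{HS}^2\le C_K|x-y|^2,\qquad x,y\in K.
\]
Uniqueness can then also be obtained from the stochastic equation. We verify
coercive comparison using only finite-dimensional viscosity theory.

Suppose that $u$ and $v$ are a coercive subsolution and supersolution with
$m=\sup(u-v)>0$. The set $\{(x,y):u(x)-v(y)\ge m\}$ lies in $K\times K$ for
some compact $K$, and it contains all maximizers of
\[
\Phi_N(x,y)=u(x)-v(y)-\tfrac\alpha2|\pi_N(x-y)|^2,\qquad\alpha>0.
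\]
Put $u_N(z)=\sup\{u(x):\pi_Nx=z\}$ and $v_N(z)=\inf\{v(y):\pi_Ny=z\}$. Then
$u_N$ and $-v_N$ are coercive on $\R^N$. A second order superjet of $u_N$ at a
point $z$ where $u_N$ is finite is realized by some $\varphi\in C_b^2$ for
which $u_N-\varphi$ has a global maximum at $z$. So the subsolution inequality
for this jet holds at a point $x$ with $\pi_Nx=z$ and $u(x)=u_N(z)$. By
coercivity the same is true for limiting superjets. The corresponding
statements hold for $v_N$.

Apply the theorem of sums \cite[Theorem 3.2]{CIL92}, after truncating $u_N$
and $v_N$ at remote levels. At a maximizer $(z,z')$ of
$u_N(z)-v_N(z')-\frac\alpha2|z-z'|^2$ it provides a limiting superjet
$(\alpha(z-z'),P)$ of $u_N$ and a limiting subjet $(\alpha(z-z'),Q)$ of $v_N$
such that $\langle Pp,p\rangle-\langle Qp',p'\rangle\le3\alpha|p-p'|^2$ for
all $p,p'\in\R^N$. Hence, at some maximizer $(x,y)$ of $\Phi_N$,
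\[
\lambda m\le h(x)-h(y)+\alpha\langle\pi_N(b(x)-b(y)),\pi_N(x-y)\rangle
+\tfrac32\alpha\|\sigma(x)-\sigma(y)\|_{HS}^2.
\]
As $N\to\infty$ along a subsequence, these points converge in $K\times K$ to a
maximizer $(x_\alpha,y_\alpha)$ of $u(x)-v(y)-\frac\alpha2|x-y|^2$, and
\[
\lambda m\le h(x_\alpha)-h(y_\alpha)+\tfrac52C_K\alpha|x_\alpha-y_\alpha|^2.
\]
The maximum value $m_\alpha$ decreases to a finite limit as $\alpha\to\infty$,
and $\frac\alpha4|x_\alpha-y_\alpha|^2\le m_{\alpha/2}-m_\alpha$. Since $h$ is
uniformly continuous on $K$, the right side above tends to zero, a
contradiction.

\subsection{The remaining assumptions}

\begin{example}
Let $E=[0,1]$, and let $Af=f'$ on the restrictions of $C^1$ functions of
period $1$. The positive maximum principle holds. If $k\ge h$ is continuous
and periodic, then $f(x)=\int_0^\infty e^{-\lambda t}k(x+t)\,dt$ satisfies
$\lambda f-Af=k$, and testing at a maximum of $u-f$ shows that every
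subsolution lies below $f$. Supersolutions are bounded from below in the same
way. Approximating $h$ in $L^1$ from both sides by such $k$ gives comparison
for every $h\in C(E)$.

Thus Corollary \ref{bdd} applies. Yet (H1), (H2) and (H3) all fail: the domain
does not separate $0$ from $1$, no cadlag solution starts from $1$, and the
solutions from $x\uparrow1$ have no limit in $\DE$. Also, the solution
$t-\lfloor t\rfloor$ remains a measurable solution if its value at $t=1$ is
changed to $1$. So the assumption on $\D(A)$ cannot be deleted from Theorem
\ref{meas}.
\end{example}

\begin{example}
Let $E=[0,1]$ and $Af(x)=\sqrt x(1-x)f'(x)$ on $C^1[0,1]$. The solutions in
$\DE$ follow $\dot x=\sqrt x(1-x)$, so they are unique from $x>0$ but not from
$0$. By Lemma \ref{real}, any subsolution and supersolution satisfy $u\le v$
on $(0,1]$, and hence on $[0,1]$ if they are continuous. So comparison between
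continuous semisolutions does not imply uniqueness.

Now add the isolated point $2$ to $E$, allow $f(2)$ to be arbitrary, and set
$Af(2)=f(2)-f(1)$. Testing with $f=-n{\bf1}_{\{2\}}$ for large $n$ shows that
there is no bounded subsolution. The bounded comparison principle holds
vacuously, and uniqueness still fails. So the positive maximum principle
cannot be deleted from Corollary \ref{bdd}.
\end{example}

\begin{example}
Let $E=[0,1]\times\{1,2\}$, and let $Af=(1-x)\partial_xf$ on the $C^1$
functions with $f(0,1)=f(0,2)$. The first coordinate of a solution in $\DE$
follows $\dot x=1-x$, so it is positive for $t>0$. Test functions vanishing
near $x=0$ show that the second coordinate is a martingale on $[s,\infty)$ for
every $s>0$. Being two-valued and right continuous, it is constant. So the
problem is well posed.

For $\lambda=1$ and $h={\bf1}_{[0,1]\times\{1\}}$, the function $h$ is a
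supersolution. The function $u=h+\frac12{\bf1}_{\{(0,2)\}}$ is a subsolution,
because $u-f$ is always larger at $(0,1)$ than at $(0,2)$. Comparison fails,
so the assumption on $\D(A)$ cannot be deleted from Theorem \ref{equiv}.
\end{example}

\end{document}
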